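\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\df}[1]{\textit{#1}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Preference Identification from a Single Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subject chooses from many pairs of lotteries and is paid for one pair, drawn at random. If he violates expected utility and evaluates the experiment as a whole, his answers need not agree with his preference. We show that they can identify it all the same. With suitable lotteries, the answers determine both the utility function and the probability weighting function of every rank-dependent preference with locally Lipschitz derivatives. This model therefore has a strictly incentive compatible mechanism. The lotteries are atomless and singular, and we prove that every such mechanism must pay with lotteries of this kind. If the derivatives are merely continuous, no mechanism exists. Under a bound on curvature, one choice among $2^n$ simple lotteries is as accurate, up to a constant, as $n$ honest yes-or-no answers. We also characterize the smooth models that rich experiments always identify, with applications to prospect theory, ambiguity, and discounting.
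\end{abstract}
\maketitle

\section{Introduction}

Suppose that an experimenter wants to know a subject's preference over monetary lotteries. She shows him a list of pairs, has him pick one lottery from each, and pays him with his pick from one pair drawn at random. Chambers, Echenique and Lambert (2018) prove that honest answers to a rich list identify the preference. They also point out that a subject who obeys a monotonicity postulate does answer honestly. For a subject who reduces compound lotteries, however, that postulate amounts to the independence axiom. Without it, his best answer to one question depends on his other answers, and the whole experiment is one choice from one menu. This is the objection of Holt (1986) and Karni and Safra (1987): for such a subject, the usual way of measuring departures from expected utility presumes that there are none. Can a single choice identify a non-expected utility preference?

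We answer this question for the leading alternative to expected utility, the rank-dependent model of Quiggin (1982). The model has two unknown functions, a utility for money $u$ and a probability weighting function $w$.

An example shows the difficulty. Let prizes lie in $[0,1]$, and let $x(t)$ be the probability that a lottery pays more than $t$. The value of the lottery is the mass of the region under the graph of $x$, computed with the density $u'(t)w'(p)$. Suppose that a risk-neutral subject, whose density is constant, picks the uniform lottery $x(t)=1-t$ from some menu. Take $\gamma>0$ and a second subject with $u'(t)\propto e^{-\gamma t}$ and $w'(p)\propto e^{-\gamma p}$. His density is proportional to $e^{\gamma(1-t-p)}$, which exceeds one below the graph of $x$ and is less than one above it. So he too picks the uniform lottery, whatever else is on the menu. His optimism exactly hides the curvature of his utility.

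The way around the example is to make the chosen lottery rougher than the preference. A choice can be made to reveal the function
\[
t\mapsto \log u'(t)+\log w'(x(t))
\]
up to a constant, where $x$ is the lottery chosen. Where $x$ is nearly flat, only the first term moves. Where $x$ is nearly vertical, only the second does. If $x$ looks like a staircase at ever finer scales, both terms can be read from their sum. An example is the lottery whose prize has binary digits drawn with a biased coin.

There are three groups of results.

The first concerns exact identification. Fix a modulus of continuity for $u'$ and $w'$. We show that the ordinary random payment experiment identifies $(u,w)$ when its lotteries are staircases, in a sense that depends on the modulus (Theorem~\ref{thm:main}). The experimenter need not know whether the subject treats the questions jointly or one at a time. Conversely, any mechanism that identifies these preferences must pay every subject with a staircase (Theorem~\ref{thm:necessity}). If no modulus is imposed, identification is impossible (Proposition~\ref{prop:impossible}).

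The second group concerns finite data. Within a compact class, all preferences that rationalize large finite experiments are close to the true one, and finitely supported lotteries suffice (Theorem~\ref{thm:finite}). When the curvatures of $u$ and $w$ are bounded, the best menu of $2^n$ lotteries recovers $u'$ and $w'$ with an error of order $1/n$. No procedure that asks an honest subject $n$ yes-or-no questions has a better rate (Theorem~\ref{thm:rate}).

The third group concerns other models. A family of smooth preferences is identified by every rich experiment if and only if no two of its members are ever tangent (Theorem~\ref{thm:general}). This gives identification of prospect theory, of beliefs and ambiguity attitudes for a subject who hedges across questions, and of discounted utility.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} states the results for rank-dependent utility, and Section~\ref{sec:discussion} discusses them. Section~\ref{sec:general} has the general theorem and its applications. All proofs are in the appendices.

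\subsection*{Literature Review}
Chambers, Echenique and Lambert (2018, 2021) study the recovery of preferences from binary choices. Our experiments are theirs, run on a particular set of lotteries, and we drop the assumption that each answer reflects the subject's ranking of the pair. Azrieli, Chambers and Healy (2018, 2020, 2021) and Kumar (2026) characterize incentive compatible payments and elicitable information under monotonicity.

Cox, Sadiraj and Schmidt (2015) examine which payment protocols are incentive compatible for which theories. The standard protocols accommodate a nonlinear $u$ or a nonlinear $w$, but not both. Li (2021) proposes carrying each choice into the next round and paying the last one. Honesty is then optimal for every preference, but a subject who knows the list of questions has no strict incentive on answers that leave his final choice unchanged. Offerman et al.\ (2009) and Carvalho (2015) adapt scoring rules to non-expected utility, using information on risk attitudes that is obtained separately. We know of no earlier static mechanism that gives strict incentives to reveal both $u$ and $w$ nonparametrically.

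Rivera Mora and Strack (2025) and Ahn, Zhang and Zhang (2026) show that dynamic mechanisms are very powerful when a non-expected utility agent reevaluates his options as risk resolves. Our mechanisms are static, so they also apply to a subject who commits to a plan. Bade (2015), Kuzmics (2017) and Baillon, Halevy and Li (2022) show how randomization can conceal ambiguity aversion. Schlag and van der Weele (2013) give impossibility results for belief elicitation with deterministic payments. We return to both issues in Section~\ref{sec:applications}.

Several tools are borrowed. Local utility is due to Machina (1982), and its form in the rank-dependent model to Chew, Karni and Safra (1987). The description of that model by a product measure is Segal's (1989). Our negative results construct monotonic transformations in the sense of Maskin (1999). Ekeland, Heckman and Nesheim (2004) also separate unknown functions in a single first-order condition, using nonlinearity where we use roughness. The proof of Theorem~\ref{thm:rate} uses quadratic scoring rules (Savage, 1971), and the comparison it makes is in the spirit of Echenique and Prasad (2020).

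\section{Model}\label{sec:model}

\subsection{Basic definitions and notation}
A \df{lottery} is a Borel probability measure on $[0,1]$. We identify it with the function $x(t)=\Pr(\text{prize}>t)$, and $\norm{\cdot}$ is the supremum norm. A lottery is \df{simple} if it has finite support. It is \df{regular} if it has full support and no atoms, which means that $x$ is a decreasing homeomorphism of $[0,1]$.

\subsubsection{Preferences}
A \df{type} is a pair $\theta=(u,w)$ of increasing homeomorphisms of $[0,1]$ that have continuous and positive derivatives on $(0,1)$, with
\begin{equation}\label{eq:ends}
\sup_{0<p<1}p(1-p)w'(p)<\infty .
\end{equation}
The derivatives may be unbounded near $0$ and $1$. In particular, power utility and the weighting functions of Tversky and Kahneman (1992) and Prelec (1998) are allowed. Type $\theta$ ranks lotteries by
\begin{equation}\label{eq:V}
V_\theta(x)=\int_0^1 w(x(t))\,u'(t)\,dt=\iint_{0<p<x(t)}u'(t)\,w'(p)\,dp\,dt .
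\end{equation}
The set of all types is $\Theta$. Distinct types have distinct preferences, by the usual uniqueness of the representation (Wakker, 1994).

A \df{modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,1]$ with $\omega(0)=0$. A function $F$ on an open interval is \df{locally $\omega$-continuous} if each compact subinterval has a constant $C$ such that $|F(s)-F(t)|\le C\omega(|s-t|)$ on it. Let $\Theta_\omega$ be the set of types for which $u'$ and $w'$, or equivalently their logarithms, are locally $\omega$-continuous on $(0,1)$.

For $\omega(s)=s$, the set $\Theta_\omega$ contains all types that are twice continuously differentiable on $(0,1)$. For $\omega(s)=1/(2+\log(1/s))$, it contains all types with locally H\"older derivatives.

\subsection{The model}
A \df{mechanism} is a set of messages together with a lottery for each message. A message is \df{optimal} for $\theta$ if no other message yields a lottery of higher value $V_\theta$. The mechanism \df{elicits} a set of types if every type in the set has an optimal message, and no message is optimal for two types in the set.

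Elicitation is the same as strict incentive compatibility. Indeed, let $x_\theta$ be the lottery paid for some optimal message of $\theta$. Then $V_\theta(x_\theta)>V_\theta(x_{\tilde\theta})$ for all $\tilde\theta\ne\theta$ in the set, so the experimenter may simply ask for the type.

\subsubsection{Experiments and their rationalizations}
An \df{experiment} on a set $X$ of lotteries consists of pairs $B_k=\{x_k,y_k\}\subseteq X$ and weights $\lambda_k>0$, for $k\ge1$, with $\sum_k\lambda_k=1$. We allow $x_k=y_k$. The subject gives \df{answers} $a=(a_k)$ with $a_k\in B_k$, and is paid
\[
\bar a=\sum_k\lambda_k a_k .
\]
An experiment is thus a mechanism. It is \df{exhaustive} if, for all $x,y\in X$, some subsequence of the pairs converges in norm to $\{x,y\}$. When $X$ is convex and has more than one element, it is enough to list all pairs from a countable dense subset.

A type \df{rationalizes $a$ by integration} if $a$ maximizes $V_\theta(\bar a)$ among all answers. It \df{rationalizes $a$ by isolation} if each $a_k$ maximizes $V_\theta$ on $B_k$. It \df{rationalizes} $a$ if it does so in at least one of these two ways.

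\section{Results}\label{sec:results}

\subsection{Motivation}
With continuous derivatives alone, the problem in the introduction arises for every type and every choice.

\begin{proposition}\label{prop:impossible}
In any mechanism, a message that is optimal for one type in $\Theta$ is optimal for another. Hence no mechanism elicits $\Theta$.
\end{proposition}

Every type has a continuous preference that is strictly monotone in first-order stochastic dominance. So continuity and monotonicity, which suffice when answers are honest, do not suffice here.

\subsection{Exact identification}
A regular lottery $x$ is an \df{$\omega$-staircase} if
\begin{equation}\label{eq:stair}
\inf\ \sum_{i=1}^N\omega\Big(\min\{t_i-t_{i-1},\ x(t_{i-1})-x(t_i)\}\Big)=0,
\end{equation}
where the infimum is over all finite partitions $0=t_0<\dots<t_N=1$. In words, the prizes can be cut into intervals that are each very short or very unlikely. Staircases exist for every modulus. For $\omega(s)=s$, they are exactly the regular lotteries that are singular with respect to Lebesgue measure (Lemma~\ref{lem:stairs}).

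For a regular lottery $z$, let $X(z)$ be the set of lotteries that have a density $q$ with respect to $z$ satisfying
\[
\tfrac12<\operatorname{ess\,inf}q\le\operatorname{ess\,sup}q<2 .
\]

\begin{theorem}\label{thm:main}
Let $z$ be an $\omega$-staircase, and take any exhaustive experiment on $X(z)$. Every type has optimal answers, and no answers are rationalized by two distinct types in $\Theta_\omega$. In particular, the experiment elicits $\Theta_\omega$.
\end{theorem}

\begin{example}
Let $z$ pay $\sum_n\xi_n2^{-n}$, where the digits $\xi_n\in\{0,1\}$ are independent and equal $1$ with probability $1/3$. This lottery is regular, and it is singular by the law of large numbers. Consider the lotteries that draw finitely many initial digits with other rational probabilities, keeping likelihood ratios strictly between $1/2$ and $2$, and draw the remaining digits as $z$ does. They form a countable dense subset of $X(z)$. List all pairs of them, and pay for the $k$th pair with probability $2^{-k}$. This one experiment elicits all types with locally Lipschitz derivatives.
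\end{example}

The next theorem shows that staircases cannot be avoided by using some other kind of mechanism.

\begin{theorem}\label{thm:necessity}
In any mechanism, suppose that a message is optimal for a type in $\Theta_\omega$ and that its lottery is not an $\omega$-staircase. Then the message is optimal for another type in $\Theta_\omega$. Consequently, an exhaustive experiment on $X(z)$ elicits $\Theta_\omega$ if and only if $z$ is an $\omega$-staircase.
\end{theorem}

\subsection{Finite experiments}
Fix an experiment as in Theorem~\ref{thm:main} and positive numbers $\ep_k\to0$. The \df{$k$th finite experiment} uses the first $k$ pairs, with weights proportional to $\lambda_1,\dots,\lambda_k$. Each option may be replaced by any lottery within distance $\ep_k$ of it. In particular, all options may be simple. A type \df{nearly rationalizes} answers to this experiment if the inequalities that define integration, or those that define isolation, all hold up to $\ep_k$.

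\begin{theorem}\label{thm:finite}
Let $K\subseteq\Theta_\omega$ be compact under uniform convergence of $u$ and $w$. Suppose that, for each $k$, the types $\theta^*\in K$ and $\theta_k\in K$ nearly rationalize the same answers to the $k$th finite experiment. Then $\theta_k\to\theta^*$ uniformly, and the preference of $\theta_k$ converges to that of $\theta^*$ in the topology of closed convergence.
\end{theorem}

Closed convergence refers here to the weak* topology on lotteries. The answer to a given question may change from one finite experiment to the next.

\subsection{The number of questions}
Fix $M>0$, and let $K_M$ be the set of types for which $\log u'$ and $\log w'$ are $M$-Lipschitz. For twice differentiable types, this says that $|u''/u'|$ and $|w''/w'|$ are at most $M$. We measure errors by
\[
d(\theta,\tilde\theta)=\norm{\log u'-\log\tilde u'}+\norm{\log w'-\log\tilde w'} .
\]

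\begin{theorem}\label{thm:rate}
There are $c,C>0$, depending only on $M$, such that the following hold for all $n\ge1$.
\begin{enumerate}
\item There is a menu of at most $2^n$ simple lotteries such that $d(\theta,\tilde\theta)\le C/n$ whenever one lottery in it is within $cn^{-20}$ of optimal for both $\theta,\tilde\theta\in K_M$.
\item Every map from $K_M$ to a set with $2^n$ elements assigns the same value to two types with $d(\theta,\tilde\theta)\ge c/n$.
\end{enumerate}
\end{theorem}

A choice from the menu in (1) can be communicated by $n$ yes-or-no answers. Part (2) applies to any $n$ yes-or-no questions, even if they are chosen adaptively and answered honestly. Providing incentives without the independence axiom therefore costs at most a constant factor in the number of questions.

\section{Discussion}\label{sec:discussion}

\subsection{Identification without honest answers}
Theorem~\ref{thm:main} is consistent with the results of Holt and of Karni and Safra. A subject who integrates may well choose $x_k$ when he prefers $y_k$. His answers to questions of small weight follow the expected utility preference whose marginal utility is $u'(t)w'(\bar a(t))$. The experimenter knows $\bar a$, so she can correct for this distortion.

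\subsection{Why familiar designs fail}
Every $\omega$-staircase is atomless and singular. If the options of an experiment are simple lotteries, the payment has atoms. If they have densities, so does the payment. By Theorem~\ref{thm:necessity}, neither kind of design identifies any integrating type exactly within $\Theta_\omega$, however many questions it asks. The simple lotteries in Theorem~\ref{thm:finite} succeed in the limit because they approach staircases.

\subsection{Randomization by the subject}
Some types like to randomize. To accommodate them, the experimenter can accept any mixture of $x_k$ and $y_k$ as an answer. The set of payments is then convex, so private coin tosses add nothing. Integrating types remain identified, as noted after the proof of Lemma~\ref{lem:tangent}.

\subsection{The size of the stakes}
Our results concern what can be identified, and we do not offer them as laboratory protocols. Theorem~\ref{thm:main} relies on exact optimization. The tolerance in Theorem~\ref{thm:rate} is polynomial in $1/n$, but very small. We have not tried to optimize its exponent.

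\section{General Results}\label{sec:general}

\subsection{Smooth preferences}
Let $X$ be a bounded, separable, convex subset of a Banach space, with the following properties.
\begin{itemize}
\item[(X1)] Countable convex combinations of points of $X$ lie in $X$.
\item[(X2)] For each $x\in X$ there is $\ep>0$ with $x+\ep(X-X)\subseteq X$.
\end{itemize}
Examples are the sets $X(z)$ and the set of full-support lotteries over finitely many prizes. Experiments and rationalizations are defined as before.

Let $E$ be the linear span of $X-X$. A continuous function $V:X\to\mathbf R$ is \df{smooth} if there are nonzero linear functionals $L_x$ on $E$, for $x\in X$, such that $(x,y,y')\mapsto L_x(y-y')$ is continuous on $X^3$ and
\begin{equation}\label{eq:smooth}
V(y)-V(x)=\int_0^1L_{x+s(y-x)}(y-x)\,ds\qquad\text{for all }x,y\in X .
\end{equation}
Two smooth functions $V$ and $\tilde V$ are \df{tangent at $x$} if $\tilde L_x$ is a positive multiple of $L_x$.

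\begin{theorem}\label{thm:general}
For a family of smooth functions on $X$, the following are equivalent.
\begin{enumerate}
\item No two distinct members are tangent at any point of $X$.
\item In every exhaustive experiment, no answers are rationalized by two distinct members.
\item In every exhaustive experiment, no answers are rationalized by integration by two distinct members.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved by verifying (1) for $\Theta_\omega$ on $X(z)$.

\subsection{Applications}\label{sec:applications}

\subsubsection{Prospect theory}
In cumulative prospect theory (Tversky and Kahneman, 1992), the subject has a reference point $\tau\in(0,1)$ and weighting functions $w^+$ and $w^-$ for gains and losses. Up to a positive affine transformation, his utility is
\begin{equation}\label{eq:cpt}
V(x)=\int_0^\tau\big[1-w^-(1-x(t))\big]u'(t)\,dt+\int_\tau^1w^+(x(t))\,u'(t)\,dt .
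\end{equation}
Assume that $u$ is an increasing homeomorphism of $[0,1]$ whose derivative is positive and locally $\omega$-continuous on $(0,\tau)$ and on $(\tau,1)$. A kink or an infinite slope at $\tau$ is allowed. Assume that $w^+$ and $w^-$ satisfy the conditions on $w$ in Section~\ref{sec:model} and are real analytic on $(0,1)$, as the usual functional forms are. The experimenter knows none of $\tau$, $u$, $w^+$, $w^-$.

\begin{corollary}\label{cor:cpt}
In the experiment of Theorem~\ref{thm:main}, two such utilities that rationalize the same answers coincide on all lotteries.
\end{corollary}

\subsubsection{Ambiguity}
Read $t$ as a state that is eventually observed, and $x(t)$ as the chance of winning a fixed prize in that state. Read $u'$ as a prior density and $w$ as an attitude toward ambiguity. Then \eqref{eq:V} is the smooth ambiguity model of Klibanoff, Marinacci and Mukerji (2005), with $t$ as the unknown parameter. A subject who integrates mixes his answers state by state, and so uses the random draw as a hedge. By Theorem~\ref{thm:main}, his answers still identify his prior and his attitude within $\Theta_\omega$.

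On questions of small weight he does look ambiguity neutral, as the literature on hedging predicts. His apparent prior is proportional to $u'(t)w'(\bar a(t))$, and its roughness reveals his attitude.

\subsubsection{Beliefs and discounting}
Now read $x(t)$ as money in state $t$, and pay the amount $\sum_k\lambda_ka_k(t)$ with no randomization. Then \eqref{eq:V} is subjective expected utility with prior density $u'$ and Bernoulli utility $w$. Theorem~\ref{thm:main} elicits both, using deterministic payments. It avoids the impossibility results mentioned earlier by asking for the whole type and restricting it to $\Theta_\omega$. If instead $t$ is a date and $x(t)$ is consumption, the same theorem elicits a discount function and an instantaneous utility from one choice of a consumption stream.

Acts and consumption streams need not be monotone in $t$, so we do not claim Proposition~\ref{prop:impossible} or Theorem~\ref{thm:necessity} for them.

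\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}
\hspace*{-1.5em}Ahn, D. S., M. Zhang, and M. Zhang (2026). Mechanism design beyond expected utility: Dynamic (in)consistency and full surplus extraction. arXiv:2612.38125.

Azrieli, Y., C. P. Chambers, and P. J. Healy (2018). Incentives in experiments: A theoretical analysis. \emph{Journal of Political Economy} 126, 1472--1503.

Azrieli, Y., C. P. Chambers, and P. J. Healy (2020). Incentives in experiments with objective lotteries. \emph{Experimental Economics} 23, 1--29.

Azrieli, Y., C. P. Chambers, and P. J. Healy (2021). Constrained preference elicitation. \emph{Theoretical Economics} 16, 507--538.

Bade, S. (2015). Randomization devices and the elicitation of ambiguity-averse preferences. \emph{Journal of Economic Theory} 159, 221--235.

Baillon, A., Y. Halevy, and C. Li (2022). Randomize at your own risk: On the observability of ambiguity aversion. \emph{Econometrica} 90, 1085--1107.

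Carvalho, A. (2015). Tailored proper scoring rules elicit decision weights. \emph{Judgment and Decision Making} 10, 86--96.

Chambers, C. P., F. Echenique, and N. S. Lambert (2018). Preference identification. arXiv preprint.

Chambers, C. P., F. Echenique, and N. S. Lambert (2021). Recovering preferences from finite data. \emph{Econometrica} 89, 1633--1664.

Chew, S. H., E. Karni, and Z. Safra (1987). Risk aversion in the theory of expected utility with rank dependent probabilities. \emph{Journal of Economic Theory} 42, 370--381.

Cox, J. C., V. Sadiraj, and U. Schmidt (2015). Paradoxes and mechanisms for choice under risk. \emph{Experimental Economics} 18, 215--250.

Echenique, F., and S. Prasad (2020). Incentive compatible active learning. \emph{Innovations in Theoretical Computer Science}.

Ekeland, I., J. J. Heckman, and L. Nesheim (2004). Identification and estimation of hedonic models. \emph{Journal of Political Economy} 112, S60--S109.

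Holt, C. A. (1986). Preference reversals and the independence axiom. \emph{American Economic Review} 76, 508--515.

Karni, E., and Z. Safra (1987). ``Preference reversal'' and the observability of preferences by experimental methods. \emph{Econometrica} 55, 675--685.

Klibanoff, P., M. Marinacci, and S. Mukerji (2005). A smooth model of decision making under ambiguity. \emph{Econometrica} 73, 1849--1892.

Kumar, U. (2026). Identifiable preference types and optimal menu-choice experiments. arXiv:2610.10207.

Li, Y. (2021). The ABC mechanism: An incentive compatible payoff mechanism for elicitation of outcome and probability transformations. \emph{Experimental Economics} 24, 1019--1046.

Machina, M. J. (1982). ``Expected utility'' analysis without the independence axiom. \emph{Econometrica} 50, 277--323.

Maskin, E. (1999). Nash equilibrium and welfare optimality. \emph{Review of Economic Studies} 66, 23--38.

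Offerman, T., J. Sonnemans, G. van de Kuilen, and P. P. Wakker (2009). A truth serum for non-Bayesians: Correcting proper scoring rules for risk attitudes. \emph{Review of Economic Studies} 76, 1461--1489.

Prelec, D. (1998). The probability weighting function. \emph{Econometrica} 66, 497--527.

Quiggin, J. (1982). A theory of anticipated utility. \emph{Journal of Economic Behavior and Organization} 3, 323--343.

Rivera Mora, E., and P. Strack (2025). Information without rents: Mechanism design without expected utility. Cowles Foundation Discussion Paper 2481.

Savage, L. J. (1971). Elicitation of personal probabilities and expectations. \emph{Journal of the American Statistical Association} 66, 783--801.

Schlag, K. H., and J. J. van der Weele (2013). Eliciting probabilities, means, medians, variances and covariances without assuming risk neutrality. \emph{Theoretical Economics Letters} 3, 38--42.

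Segal, U. (1989). Anticipated utility: A measure representation approach. \emph{Annals of Operations Research} 19, 359--373.

Tversky, A., and D. Kahneman (1992). Advances in prospect theory: Cumulative representation of uncertainty. \emph{Journal of Risk and Uncertainty} 5, 297--323.

Wakker, P. P. (1994). Separating marginal utility and probabilistic risk aversion. \emph{Theory and Decision} 36, 1--44.
\par\endgroup

\appendix

\section{About Staircases}

Concavity of $\omega$ has two consequences that we use below: $\omega(s)\ge s\,\omega(1)$, and $\omega(s')\le2\omega(s)$ whenever $s'\le2s$.

\begin{lemma}\label{lem:stairs}
Let $\omega$ be a modulus.
\begin{enumerate}
\item An $\omega$-staircase exists.
\item Every $\omega$-staircase is singular. If $\omega(s)=s$, every regular singular lottery is an $\omega$-staircase.
\item If $z$ is regular and $x\in X(z)$, then $x$ is an $\omega$-staircase if and only if $z$ is.
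\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the prize be $\sum_n\xi_n2^{-n}$, with independent binary digits and $\Pr(\xi_n=1)=\pi_n\in(0,1)$. Put $n_1=1$. Given $n_j$, choose $\delta_j\in(0,1)$ with $2^{n_j+1}\omega(\delta_j)<1/j$, and then $n_{j+1}\ge n_j+2$ with $2^{1-n_{j+1}}\le\delta_j$. Set $\pi_{n_j}=1/2$, and choose positive $\pi_n$ for $n_j<n<n_{j+1}$ with sum at most $\delta_j$.

The lottery has full support. It has no atoms, since infinitely many digits are fair. Split each dyadic interval of length $2^{-n_j}$ into its leftmost part of length $2^{1-n_{j+1}}$ and the rest. The first part has length at most $\delta_j$, and the second has probability at most $\delta_j$. For this partition the sum in \eqref{eq:stair} is less than $1/j$.

(2) Let $\mu$ be the law of a regular lottery and $\ell$ Lebesgue measure. For any partition into intervals $I$,
\[
\sum_I\omega(\min\{\ell(I),\mu(I)\})\ge\omega(1)\,(\ell\wedge\mu)([0,1]).
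\]
So \eqref{eq:stair} implies that $\mu$ is singular. Conversely, suppose that a Borel set $N$ has $\ell(N)=\mu(N^c)=0$. For $\ep>0$, approximate $N$ in the measure $\ell+\mu$ by a finite union of intervals $U$, so that $\ell(U)+\mu(U^c)<\ep$. The endpoints of these intervals give a partition with $\sum_I\min\{\ell(I),\mu(I)\}<\ep$.

(3) The lottery $x$ is regular, and the probabilities that $x$ and $z$ give to an interval differ by a factor of at most two. So do the sums in \eqref{eq:stair}.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $x$ be an $\omega$-staircase and $I\subseteq(0,1)$ an open interval. Let $F$ and $G$ be locally $\omega$-continuous on $I$ and $x(I)$, respectively. If $F(t)+G(x(t))$ is constant on $I$, then $F$ and $G$ are constant.
\end{lemma}

\begin{proof}
Fix $[\alpha,\beta]\subseteq I$. For $s<t$ in this interval, $|F(t)-F(s)|=|G(x(t))-G(x(s))|$. Hence, for some constant $C$,
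\[
|F(t)-F(s)|\le C\,\omega\big(\min\{t-s,\ x(s)-x(t)\}\big).
\]
Intersecting a partition of $[0,1]$ with $[\alpha,\beta]$ does not increase any term of \eqref{eq:stair}. Summing over the resulting intervals and taking the infimum gives $F(\alpha)=F(\beta)$. So $F$ is constant, and then so is $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Clearly (2) implies (3). Lemma~\ref{lem:tangent} shows that (1) implies (2), and Lemma~\ref{lem:converse} that (3) implies (1).

\begin{lemma}\label{lem:tangent}
If smooth functions $V$ and $\tilde V$ rationalize the same answers $a$ in an exhaustive experiment, then they are tangent at $\bar a$.
\end{lemma}

\begin{proof}
Put $x=\bar a$, which is in $X$ by (X1). Suppose that $\tilde L_x$ is not a positive multiple of $L_x$. Both are nonzero, so some $e\in E$ has $L_x(e)>0>\tilde L_x(e)$. Since $X-X$ is convex and symmetric, we can rescale $e$ to lie in $X-X$. By (X2), the point $y=x+se$ is in $X$ for small $s>0$. By \eqref{eq:smooth} and continuity, we can take $s$ so small that
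\[
V(y)>V(x),\qquad \tilde V(y)<\tilde V(x),\qquad L_x(y-x)>0>\tilde L_x(y-x).
\]
Take a subsequence of pairs, labeled so that $x_k\to x$ and $y_k\to y$.

We claim that $a_k=y_k$ for all large $k$ in the subsequence. If $V$ rationalizes $a$ by isolation, this follows from the continuity of $V$. Suppose that it does so by integration and that $a_k=x_k$. Changing this one answer to $y_k$ changes $V$ by
\[
\lambda_k\int_0^1L_{x+r\lambda_k(y_k-x_k)}(y_k-x_k)\,dr .
\]
Since $\lambda_k\to0$ and $X$ is bounded, the integrand is uniformly close to $L_x(y-x)>0$ when $k$ is large. This contradicts optimality and proves the claim.

The same argument for $\tilde V$ gives $a_k=x_k$ for all large $k$ in the subsequence. As $x\ne y$, this is a contradiction.
\end{proof}

The argument for integration also applies when answers may be mixtures of $x_k$ and $y_k$. For large $k$ in the subsequence, moving any weight from $x_k$ to $y_k$ raises $V$, and moving any weight the other way raises $\tilde V$.

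\begin{lemma}\label{lem:converse}
If $V$ and $\tilde V$ are tangent at $x$, then some exhaustive experiment has answers $a$, with $\bar a=x$, that both rationalize by integration.
\end{lemma}

\begin{proof}
The pairs $(y,y')$ with $L_x(y-y')\ne0$ are dense in $X^2$, since we can mix any pair with a fixed pair of this kind. Choose a sequence $(a_k,b_k)$, $k\ge2$, that lists infinitely often each element of a countable dense subset of $\{(y,y'):L_x(y-y')>0\}$. Any experiment with $B_k=\{a_k,b_k\}$ for $k\ge2$ is exhaustive.

By tangency and continuity, there is $\delta_k\in(0,1)$ such that
\begin{equation}\label{eq:negative}
L_y(b'-a')<0\quad\text{and}\quad\tilde L_y(b'-a')<0
\end{equation}
whenever $y,a',b'\in X$ are within $\delta_k\operatorname{diam}X$ of $x,a_k,b_k$, respectively. Choose positive weights with $\lambda_2\le\delta_2/2$ and $\lambda_{k+1}\le\frac12\min\{\delta_{k+1},\delta_k\lambda_k\}$. Then, for $k\ge 2$,
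\[
\sum_{j\ge k}\lambda_j\le\delta_k\qquad\text{and}\qquad\sum_{j>k}\lambda_j\le\delta_k\lambda_k .
\]
Let $\mu=\sum_{k\ge2}\lambda_k$ and $\hat a=\mu^{-1}\sum_{k\ge2}\lambda_ka_k$. If $\lambda_2$ is small enough, (X2) shows that $a_1=x+\frac{\mu}{1-\mu}(x-\hat a)$ is in $X$. Set $B_1=\{a_1\}$ and $\lambda_1=1-\mu$. Then $\bar a=x$.

Now change the answers on a nonempty set $S$ of indices, with least element $k\ge2$. The payment becomes $x+\Lambda(b'-a')$, where $\Lambda=\sum_{j\in S}\lambda_j$, and $a'$ and $b'$ are the $\lambda$-weighted averages of $a_j$ and $b_j$ over $S$. The two bounds on the weights show that \eqref{eq:negative} holds for every $y$ on the segment from $x$ to the new payment. By \eqref{eq:smooth}, the change lowers both $V$ and $\tilde V$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:cpt}}

\begin{lemma}\label{lem:band}
Let $z$ be regular. Then $X(z)\subseteq C[0,1]$ satisfies the assumptions of Section~\ref{sec:general}, and every $V_\theta$ is smooth on it. If $V_\theta$ and $V_{\tilde\theta}$ are tangent at $x\in X(z)$, then for some $c>0$,
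\begin{equation}\label{eq:prop}
\tilde u'(t)\,\tilde w'(x(t))=c\,u'(t)\,w'(x(t))\qquad\text{for all }t\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
The set $X(z)$ is bounded, separable and convex. In a countable mixture, any one term of positive weight keeps the density bounded away from $1/2$ and $2$. This gives (X1). Two densities in $X(z)$ differ by at most $3/2$, which gives (X2).

Define
\[
L_x(e)=\int_0^1w'(x(t))\,e(t)\,u'(t)\,dt .
\]
Every $y\in X(z)$ satisfies $z/2\le y\le2z$ and $(1-z)/2\le1-y\le2(1-z)$. So for $x,y,y'\in X(z)$ we have, pointwise,
\[
|y-y'|\le2\min\{z,1-z\}\le4\min\{x,1-x\}\le8x(1-x).
\]
By \eqref{eq:ends}, the functions $w'(x)(y-y')$ are uniformly bounded. Since $u'$ is integrable, dominated convergence gives the continuity of $V_\theta$ and of $L_x(y-y')$. The fundamental theorem of calculus and Fubini's theorem give \eqref{eq:smooth}.

Let $\psi$ be continuously differentiable with compact support in $(0,1)$. For small $s$, the function $z+s\,\psi\circ z$ is the lottery with density $1+s\,\psi'\circ z$ with respect to $z$. Hence $\psi\circ z\in E$. Because $z$ is a homeomorphism, $\psi\circ z$ can be chosen nonnegative, nonzero and supported in any given open subinterval of $(0,1)$. In particular, $L_x\ne0$.

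Finally, suppose that $\tilde L_x=cL_x$. The difference of the two sides of \eqref{eq:prop} is continuous on $(0,1)$, and it integrates to zero against every $\psi\circ z$. It therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set of answers is compact in the product topology, and $a\mapsto\bar a$ is continuous. So optimal answers exist.

Suppose that $\theta,\tilde\theta\in\Theta_\omega$ rationalize $a$. By Lemmas~\ref{lem:tangent} and~\ref{lem:band}, equation \eqref{eq:prop} holds at $x=\bar a$. By Lemma~\ref{lem:stairs}, $x$ is an $\omega$-staircase. Apply Lemma~\ref{lem:separate} to $F=\log(\tilde u'/u')$ and $G=\log(\tilde w'/w')$. Both are constant. Each of $u',\tilde u',w',\tilde w'$ integrates to one, so $\theta=\tilde\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cpt}]
Write $\varphi^+=w^+$ and $\varphi^-(p)=1-w^-(1-p)$. Both are analytic weighting functions that satisfy \eqref{eq:ends}. The proof of Lemma~\ref{lem:band}, with $\varphi^-$ in place of $w$ below $\tau$ and $\varphi^+$ above, shows that \eqref{eq:cpt} is smooth on $X(z)$.

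Let $V$ and $\tilde V$ rationalize $a$, and put $x=\bar a$. By Lemma~\ref{lem:tangent}, $\tilde L_x=cL_x$ for some $c>0$. Let $I$ be a component of $(0,1)\setminus\{\tau,\tilde\tau\}$, and let $\varphi$ and $\tilde\varphi$ be the weighting functions that $V$ and $\tilde V$ use on $I$. Test functions supported in $I$ give
\[
\tilde u'(t)\,\tilde\varphi'(x(t))=c\,u'(t)\,\varphi'(x(t))\qquad\text{for }t\in I .
\]
By Lemma~\ref{lem:separate}, $\tilde\varphi'/\varphi'$ is constant on $x(I)$. By analyticity it is constant on $(0,1)$, and so $\tilde\varphi=\varphi$. Thus $\tilde u'=cu'$ on every component, which forces $c=1$. For every lottery, the integrands that define $V$ and $\tilde V$ now agree outside $\{\tau,\tilde\tau\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:necessity} and Proposition~\ref{prop:impossible}}

Let $\theta=(u,w)\in\Theta_\omega$, and let $x$ be a lottery that is not an $\omega$-staircase. We construct $\tilde\theta\ne\theta$ in $\Theta_\omega$ such that, for all lotteries $y$,
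\begin{equation}\label{eq:maskin}
V_\theta(x)\ge V_\theta(y)\quad\Longrightarrow\quad V_{\tilde\theta}(x)\ge V_{\tilde\theta}(y).
\end{equation}
This proves the first claim of Theorem~\ref{thm:necessity}. The second then follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:stairs}(3). A \df{bump} on an open interval is a nonzero, nonnegative $C^\infty$ function with compact support in it.

\emph{Case 1: $x$ has an atom.} The range of $x$ misses an open interval $J\subseteq(0,1)$. Let $\beta$ be a bump on $J$, and put $\tilde\theta=(u,w-\ep\beta)$. For small $\ep>0$ this type is in $\Theta_\omega$. We have $V_{\tilde\theta}\le V_\theta$, with equality at $x$. This gives \eqref{eq:maskin}.

\emph{Case 2: $x$ does not have full support.} Then $x$ is constant on an open interval $I\subseteq(0,1)$. Let $\beta$ be a bump on $I$, and put $\tilde\theta=(u-\ep\beta,w)$, which is in $\Theta_\omega$ for small $\ep>0$. Integration by parts gives
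\[
V_{\tilde\theta}(y)-V_\theta(y)=-\ep\int_0^1w(y(t))\beta'(t)\,dt=\ep\int\beta\,d(w\circ y)\le0,
\]
because $w\circ y$ is nonincreasing. Equality holds at $y=x$, and \eqref{eq:maskin} follows.

\emph{Case 3: $x$ is regular.} Let $D(t)$ be the infimum in \eqref{eq:stair} taken over partitions of $[0,t]$, with $D(0)=0$. By hypothesis, $D(1)>0$. Truncating a partition does not increase its sum, and a partition can be extended by one interval. Hence, for $s<t$,
\[
0\le D(t)-D(s)\le\omega\big(\min\{t-s,\ x(s)-x(t)\}\big).
\]
So $D$ and $D\circ x^{-1}$ are both bounded and locally $\omega$-continuous. Define $\tilde\theta$ by
\[
\tilde u'(t)=c_1e^{-D(t)}u'(t),\qquad \tilde w'(p)=c_2e^{D(x^{-1}(p))}w'(p),
\]
where $c_1,c_2>0$ make the integrals equal to one. Then $\tilde\theta\in\Theta_\omega$, and $\tilde\theta\ne\theta$ because $D$ is not constant.

If $p<x(t)$, then $x^{-1}(p)>t$, so $\tilde u'(t)\tilde w'(p)\ge c_1c_2\,u'(t)w'(p)$. If $p>x(t)$, the reverse inequality holds. By \eqref{eq:V},
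\begin{align*}
V_{\tilde\theta}(x)-V_{\tilde\theta}(y)
&=\iint_{y(t)<p<x(t)}\tilde u'\tilde w'-\iint_{x(t)<p<y(t)}\tilde u'\tilde w'\\
&\ge c_1c_2\big(V_\theta(x)-V_\theta(y)\big).
\end{align*}
This gives \eqref{eq:maskin}.

For Proposition~\ref{prop:impossible}, let $\theta\in\Theta$ and let $x$ be any lottery. Cases 1 and 2 produce types in $\Theta$. If $x$ is regular, use Case 3 with $D(t)=t$. The resulting type is in $\Theta$ because $x^{-1}$ is continuous. \qed

\section{Proof of Theorem~\ref{thm:finite}}

Integration by parts in \eqref{eq:V} shows that, for every lottery $x$,
\begin{equation}\label{eq:uniform}
|V_\theta(x)-V_{\tilde\theta}(x)|\le\norm{u-\tilde u}+\norm{w-\tilde w}.
\end{equation}
It follows that $V_\theta(x)$ is jointly continuous in $(\theta,x)$ under uniform convergence.

Record the answers to the $k$th finite experiment as an element of $\{0,1\}^{\mathbf N}$, padded with zeros. Every subsequence has a further subsequence with three properties: $\theta_k$ converges to some $\theta\in K$; the records converge coordinatewise; and each of $\theta_k$ and $\theta^*$ keeps to one mode, integration or isolation. The limit of the records describes answers $a$ to the infinite experiment.

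Along this subsequence, the payments converge in norm to $\bar a$, since the weights are summable and $\ep_k\to0$. Likewise, for any answers $b$ to the infinite experiment, the payment for giving the first $k$ of them converges to $\bar b$. Each individual option also converges to the original option. We may therefore pass to the limit in the inequalities of either mode, and conclude that $\theta$ and $\theta^*$ both rationalize $a$. By Theorem~\ref{thm:main}, $\theta=\theta^*$. Hence $\theta_k\to\theta^*$.

For closed convergence, note that $V_{\theta^*}$ is weak* continuous, and that $V_{\theta_k}\to V_{\theta^*}$ uniformly by \eqref{eq:uniform}. So if $V_{\theta_k}(x^k)\ge V_{\theta_k}(y^k)$ along a subsequence with $(x^k,y^k)\to(x,y)$, then $V_{\theta^*}(x)\ge V_{\theta^*}(y)$. Conversely, let $V_{\theta^*}(x)\ge V_{\theta^*}(y)$. Mix $x$ slightly with the sure prize $1$, and $y$ slightly with the sure prize $0$. This gives a pair arbitrarily close to $(x,y)$ that $\theta^*$ ranks strictly in the same direction. So does $\theta_k$ for all large $k$. These two properties define closed convergence. \qed

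\section{Proof of Theorem~\ref{thm:rate}}

All constants, including those in $O(\cdot)$, depend only on $M$. For $\theta\in K_M$, write $f=\log u'$ and $g=\log w'$. Each vanishes somewhere, so $|f|,|g|\le M$.

For part (1), we make the subject report two lists. The first approximates his density $u'w'$ at the corners of a finite staircase. Estimating $f$ from this list alone would accumulate rounding errors. The second list reports the required partial sums directly, after the first has been used to linearize them.

\subsection*{The lotteries}
Let $m$ be a large integer, $h=1/(m+2)$ and $\eta=h^7$. Put $t_i=(i+1)h$ and $p_i=1-t_i$. The uniform lottery on $\{h,2h,\dots,1\}$ takes the value $p_i$ on $[t_i,t_{i+1})$, for $0\le i\le m$. Label its corners
\[
v_{2i}=(t_i,p_i)\quad(0\le i\le m),\qquad v_{2i+1}=(t_{i+1},p_i)\quad(0\le i<m).
\]
For $s=(s_0,\dots,s_{2m})\in[0,1]^{2m+1}$, obtain $x^s$ from this lottery by changing its value to
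\[
p_i+\eta s_{2i}\ \text{ on }[t_i,t_i+\eta),\qquad p_i-\eta(1-s_{2i+1})\ \text{ on }[t_{i+1}-\eta,t_{i+1}),
\]
for the same ranges of $i$. Since $\eta<h/2$, each $x^s$ is a simple lottery.

Let $\zeta_j$ be the value of the Lipschitz function $e^{f(t)+g(p)}$ at $v_j$. The region under $x^s$ is the region under $x^0$ together with disjoint rectangles, one of area $\eta^2s_j$ within distance $2\eta$ of each $v_j$. By \eqref{eq:V},
\begin{equation}\label{eq:linear}
V_\theta(x^s)=V_\theta(x^0)+\eta^2\sum_js_j\zeta_j+O(\eta^3/h).
\end{equation}
Put $r_j=\zeta_j/\zeta_0$ and $A=Me^{2M}$. Then
\[
r_0=1,\qquad e^{-2M}\le r_j\le e^{2M},\qquad |r_j-r_{j-1}|\le Ah .
\]

\subsection*{The menu}
Let $A'=2e^{2M}A$. A message is a pair of vectors $\rho=(\rho_0,\dots,\rho_{2m})$ and $\sigma=(\sigma_0,\dots,\sigma_m)$ with
\begin{gather*}
\rho_0=1,\quad \rho_j\in1+h\mathbf Z,\quad \rho_j\ge\tfrac12e^{-2M},\quad|\rho_j-\rho_{j-1}|\le(A+1)h,\\
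\sigma_0=0,\quad\sigma_i\in h\mathbf Z,\quad|\sigma_i-\sigma_{i-1}|\le(A'+1)h .
\end{gather*}
Each increment has boundedly many possible values. So there are at most $C_1^m$ messages for some $C_1\ge2$, and all their coordinates are $O(1)$. Define
\[
T_i(\rho,r)=\sum_{l=1}^i\frac{r_{2l-1}-r_{2l-2}}{\rho_{2l-2}}\qquad(0\le i\le m).
\]
For every message and every type, $T_0=0$ and $|T_i-T_{i-1}|\le A'h$. The \df{score} of a message is
\[
Q(\rho,\sigma;r)=\sum_{j=0}^{2m}\big(2\rho_jr_j-\rho_j^2r_0\big)+h^3\sum_{i=0}^m\big(2\sigma_iT_i(\rho,r)-\sigma_i^2r_0\big).
\]
It is linear in $r$. Write it as $\sum_jq_j(\rho,\sigma)r_j$, and note that $|q_j|\le C_2/h$ for some $C_2$. Assign to the message the lottery $x^s$ with
\[
s_j=\frac12+\frac{h\,q_j(\rho,\sigma)}{2C_2}.
\]
By \eqref{eq:linear}, its value to $\theta$ is
\[
\kappa_\theta+\frac{\zeta_0h^{15}}{2C_2}\Big(Q(\rho,\sigma;r)+O(h^5)\Big),
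\]
where $\kappa_\theta$ does not depend on the message. Since $\zeta_0\ge e^{-2M}$, a message whose lottery is within $h^{20}$ of optimal maximizes $Q$ up to $O(h^5)$.

\subsection*{Accuracy}
Let $(\rho,\sigma)$ be such a message. Round each $r_j$ to a nearest point $\rho_j^*$ of $1+h\mathbf Z$. For large $m$, the pair $(\rho^*,\sigma)$ is a message. The first sum in $Q$ equals $\sum_j[r_j^2-(r_j-\rho_j)^2]$, and the rest of $Q$ is $O(h^2)$ for every message. Comparing the two messages gives
\[
\sum_j\big[(r_j-\rho_j)^2-(r_j-\rho_j^*)^2\big]=O(h^2).
\]
Every term of this sum is nonnegative, and $|r_j-\rho_j^*|\le h/2$. Hence $\rho_j=r_j+O(h)$ for every $j$.

Next, round each $T_i=T_i(\rho,r)$ to a nearest point $\sigma_i^*$ of $h\mathbf Z$. Then $(\rho,\sigma^*)$ is a message, and comparison with it gives
\[
h^3\sum_i\big[(T_i-\sigma_i)^2-(T_i-\sigma_i^*)^2\big]=O(h^5).
\]
Again every term is nonnegative, so $\sigma_i=T_i+O(h)$ for every $i$.

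Since $\rho_{2l-2}=r_{2l-2}+O(h)$ and $r_{2l-1}-r_{2l-2}=O(h)$,
\[
\frac{r_{2l-1}-r_{2l-2}}{\rho_{2l-2}}=\log\frac{r_{2l-1}}{r_{2l-2}}+O(h^2)=f(t_l)-f(t_{l-1})+O(h^2).
\]
Sum over $l\le i$, and use $\log r_{2i}=f(t_i)-f(t_0)+g(p_i)-g(p_0)$. We obtain
\[
f(t_i)-f(t_0)=\sigma_i+O(h),\qquad g(p_i)-g(p_0)=\log\rho_{2i}-\sigma_i+O(h).
\]

Suppose that one lottery in the menu is within $h^{20}$ of optimal for $\theta$ and $\tilde\theta$. Fix a message that yields it. The last display then holds for both types with the same $(\rho,\sigma)$. By the Lipschitz bound, $f-\tilde f$ and $g-\tilde g$ have oscillation $O(h)$ on $(0,1)$. Each vanishes somewhere, because $u',\tilde u',w',\tilde w'$ all integrate to one. Thus $d(\theta,\tilde\theta)=O(h)$.

Taking $m=\lfloor n/\log_2C_1\rfloor$ proves (1) for large $n$. For the remaining $n$, use a menu with one lottery and enlarge $C$, since $d\le4M$ on $K_M$.

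\subsection*{The lower bound}
Cut $[0,1]$ into $n+1$ equal intervals. For $b\in\{0,1\}^{n+1}$, define $f_b$ on the $i$th interval as $b_iM$ times the distance to the nearer endpoint of that interval. Let $\theta_b\in K_M$ have $u'\propto e^{f_b}$ and $w(p)=p$. There are $2^{n+1}$ vectors $b$, so the given map has the same value at $\theta_b$ and $\theta_{b'}$ for some $b\ne b'$. The function $f_b-f_{b'}$ has oscillation at least $M/(2(n+1))$. Adding a constant does not change the oscillation, so $d(\theta_b,\theta_{b'})\ge M/(4(n+1))$. This proves (2). \qed

\end{document}
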